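\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A two-slope theorem for the X-ray polytope]{A two-slope theorem and exponential facet counts for the doubly stochastic X-ray polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anti-diagonal sums of the $k\times k$ doubly stochastic matrices form a polytope. Chaudhary and Khandelwal characterized its facets by a covering condition and a rank condition. We prove that for step potentials the rank condition is redundant: a step potential defines a facet if and only if its tight permutations meet every anti-diagonal. This settles their conjecture that total support decides the step potentials. Total support implies a facet for every $k$, and the converse fails for every $k\ge37$. For arbitrary potentials we reduce the rank condition to one component of the allowed graph. Step potentials define $2^{k/2+o(k)}$ facets. The total number of facets and their largest height, previously known to be superpolynomial and at least quadratic respectively, are both $2^{\Theta(k)}$.
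\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much must be checked before a valid inequality is known to define a facet? For a doubly stochastic matrix $Z$, indexed from $0$, put $x(t)=\sum_{i+j=t}Z_{ij}$. In size $4$,
\[
x(3)+x(4)+2x(5)+2x(6)\le4,
\]
with equality for the permutations $0132$, $1032$, $0213$ and $0312$. Four points are too few to span a facet, which has dimension four here. But together these permutations meet all seven anti-diagonals. We show that for inequalities of this shape nothing more is needed, in any size.

The vectors $x$ that arise in size $k$ form the \emph{X-ray polytope} $\Ph(k)$. A \emph{potential} $u:\{0,\dots,k-1\}\to\R$ gives the valid inequality
\[
I(u):\qquad\sum_{t=0}^{2k-2}v(t)\,x(t)\le2\sum_{i=0}^{k-1}u(i),\qquad v(t)=\min_{i+j=t}\bigl(u(i)+u(j)\bigr).
\]
Pairs attaining the minimum are \emph{tight}, and so are permutations made of tight pairs. A pair is \emph{allowed} if a tight permutation uses it, and $u$ has \emph{total support} if all tight pairs are allowed. A \emph{staircase}, or \emph{step potential}, is a non-affine potential with $u(0)=0$ and increments in $\{0,1\}$. The example above comes from the staircase $(0,0,1,1)$.

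Li, Liu and Yao \cite{LLY} proved that every facet, apart from the coordinate facets $x(t)\ge0$, comes from a potential on a ray of a certain fan. Chaudhary and Khandelwal \cite[Theorem~3.3]{CK} then showed that $I(u)$ defines a facet exactly when the allowed pairs meet every anti-diagonal and satisfy a rank condition. They conjectured that a staircase defines a facet if and only if it has total support \cite[Conjecture~6.2]{CK}. They proved this for at most three or at least $k-4$ steps, and by computer for $k\le26$. They also constructed $\exp(\Theta(\sqrt k))$ facets, and facets of quadratic height, where height measures the size of the integer increments of a ray.

\subsection{Main results}
None of the following results depends on a computer calculation.
\begin{itemize}[leftmargin=*]
\item \emph{A two-slope theorem} (Theorem~\ref{thm:two}, Corollary~\ref{cor:stair}). Suppose that the coefficients of a linear functional have exactly two distinct increments. Then the face it exposes is a facet or lies in a coordinate hyperplane. Hence a staircase defines a facet if and only if every anti-diagonal carries an allowed pair.
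\item \emph{The total support conjecture} (Corollary~\ref{cor:stair}, Theorem~\ref{thm:counter}). For every $k$, a staircase with total support is a ray and defines a facet. For every $k\ge37$, some staircase without total support defines a facet.
\item \emph{A criterion on one component} (Theorem~\ref{thm:principal}). For an arbitrary potential, the rank condition of \cite{CK} need only be tested on the component of the allowed graph that contains $(0,0)$.
\item \emph{The number of step facets} (Theorem~\ref{thm:stepcount}). Staircases define $2^{k/2+o(k)}$ facets.
\item \emph{The number of facets} (Theorem~\ref{thm:count}). The number of facets of $\Ph(k)$ lies between $(27/4)^{k/2-o(k)}$ and $(27/2)^{k+o(k)}$. Thus step facets are an exponentially small fraction of all facets.
\item \emph{Exponential height} (Theorem~\ref{thm:height}). For $k\ge6$, the largest height of a facet ray lies between $2^{\lfloor(k-1)/5\rfloor}$ and $2^{k-3}$.
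\end{itemize}
In the last two items the order of the exponent is determined, but the base is not.

\subsection{Methods}
The main tool is to slide a tight matching along the anti-diagonals. No pair can become cheaper. If the total cost is unchanged, then all the new pairs are tight as well. Sliding by one index gives the criterion on one component, and sliding by one block of a rounded potential gives the two-slope theorem. An approximate version bounds the number of step facets. The lower bound for all facets comes from lifting arbitrary rays to facet rays on about twice as many points.

Theorem~\ref{thm:two} is an analogue of the two-slope theorem of Gomory and Johnson \cite{GJ}. The resemblance between the two settings was pointed out in \cite{CK}. Our proof does not use the theorem of \cite{GJ}.

\subsection{Notation}
Throughout, $k\ge3$ and $K=k-1$. Intervals of indices consist of integers. We write $\Delta y(i)=y(i+1)-y(i)$ for the increments of a sequence, and $\iota(i)=i$. Two potentials are \emph{equivalent} if they differ by an affine function and a positive factor.

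\subsection{Organization}
Section~\ref{sec:prelim} collects the facts we use. Section~\ref{sec:criterion} proves the two facet criteria. Section~\ref{sec:steps} settles the conjecture and counts the step facets. Section~\ref{sec:growth} treats the total count and the height, and Section~\ref{sec:open} states what remains open.

\section{The polytope and potentials}\label{sec:prelim}

\subsection{Tight graphs and rays}
We regard a set of pairs as a bipartite graph between rows and columns. Let $\cE(u)$ be the graph of tight pairs. Let $Z(u)$ be the space of $z\in\R^k$ for which $z(i)+z(j)$ is a function of $i+j$ on $\cE(u)$. A non-affine $u$ is a \emph{ray} if $Z(u)=\spn\{\one,\iota,u\}$, and a \emph{facet ray} if moreover $I(u)$ defines a facet. Each ray is equivalent to one with $u(0)=0$ whose increments are integers with minimum $0$ and greatest common divisor $1$. The largest of these increments is its \emph{height}.

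We use the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item $\dim\Ph(k)=2k-3$. Equivalent potentials have the same tight graph and define the same face \cite[Lemma~2.6, Corollary~2.11]{CK}.
\item Every non-coordinate facet is defined by a ray \cite[Proposition~3.4]{LLY}. If some anti-diagonal carries no allowed pair, then $I(u)$ does not define a facet \cite[Theorem~3.1]{CK}.
\item Let $\sigma$ be a tight permutation. If the digraph with arcs $i\to\sigma^{-1}(j)$, $(i,j)\in\cE(u)$, is strongly connected, then $u$ has total support and $\cE(u)$ is connected. This applies when $\sigma$ fixes an index that is tight with every index \cite[Lemmas~2.8 and~2.9]{CK}.
\item A ray with total support defines a facet, and inequivalent such rays define distinct facets \cite[Theorem~3.5, Lemma~3.8]{CK}.
\item Let $u$ be a ray with total support and connected tight graph, and let $(0,q)$ be tight for some $q$ minimizing $\Delta u$. Prefixing the increment $\min\Delta u$ gives a potential on $k+1$ points with the same properties \cite[Theorem~4.2]{CK}. This operation is called \emph{padding}.
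\item The set $\{z:\cE(z)\supseteq\cE(u)\}\subseteq Z(u)$ is a closed cone of the fan of \cite{LLY}. It is generated by the affine functions and the rays it contains \cite[Remark~2.3, Section~6.1]{CK}. So if a linear functional $\lambda$ on $Z(u)$ vanishes on affine functions and $\lambda(u)>0$, then some ray $z$ has $\cE(z)\supseteq\cE(u)$ and $\lambda(z)>0$.
\end{enumerate}

\subsection{Full functionals}
For $c:[0,2K]\to\R$ let $\cF(c)$ be the face of $\Ph(k)$ maximizing $\sum_tc(t)x(t)$. Call a permutation $\sigma$ \emph{optimal} if it maximizes $\sum_ic(i+\sigma(i))$, and let $G(c)$ be the set of pairs used by optimal permutations. This set is symmetric, because the inverse of an optimal permutation is optimal.

We call $c$ \emph{full} if $G(c)$ meets every anti-diagonal, that is, if $\cF(c)$ lies in no coordinate hyperplane. When $u$ has a tight permutation, $\cF(v)$ is the face of $I(u)$ and $G(v)$ is the graph of allowed pairs. Put
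\[
W(c)=\{h\in\R^{2k-1}:\text{ some }z\in\R^k\text{ has }h(i+j)=z(i)+z(j)\text{ on }G(c)\}.
\]
Parts (a) and (b) of the next lemma restate \cite[Theorem~3.2, Lemma~2.7]{CK}.

\begin{lemma}[Dual potential]\label{lem:dual}
Let $c$ be full.
\begin{enumerate}[label=(\alph*)]
\item There is a potential $w$ with $w(i)+w(j)\ge c(i+j)$ for all $i,j$, and equality exactly on $G(c)$.
\item $\dim\cF(c)=2k-1-\dim W(c)$.
\item $\min\Delta c\le\Delta w(i)\le\max\Delta c$ for all $i<K$.
\item There are $0=a_0<\dots<a_N=K$ such that all pairs $(a_l,a_l)$ and $(a_{l-1},a_l)$ lie in $G(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a strictly complementary dual solution $(\alpha,\beta)$ of the assignment problem with weights $c(i+j)$. By the symmetry of $G(c)$, the potential $w=(\alpha+\beta)/2$ satisfies (a). Fullness gives $c(t)=\min_{i+j=t}(w(i)+w(j))$, so $G(c)$ is both the tight and the allowed graph of $w$. By \cite[Lemma~2.7]{CK}, (b) holds for the space of $h$ that have the form $h(i+j)=\alpha'(i)+\beta'(j)$ on this graph. Averaging $\alpha'$ and $\beta'$ shows that this space is $W(c)$.

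For (c), an edge $(i,j)\in G(c)$ gives $\Delta w(i)\ge\Delta c(i+j)$, and an edge $(i+1,j')\in G(c)$ gives $\Delta w(i)\le\Delta c(i+j')$.

For (d), take the vertices of the lower convex hull of the points $(i,w(i))$. After an affine function is subtracted, $w$ is nonnegative and vanishes at $a_{l-1}$ and $a_l$. So the pairs formed from these two indices are tight.
\end{proof}

\section{The facet criterion and the two-slope theorem}\label{sec:criterion}

\subsection{The principal component}
Let $c$ be full. The \emph{principal component} $G_0$ is the connected component of $G(c)$ containing the edge $(0,0)$. It is symmetric, so its rows and its columns form the same set $V_0$. Let $Z_0(c)$ be the space of $z:V_0\to\R$ for which $z(i)+z(j)$ is a function of $i+j$ on $G_0$.

\begin{theorem}[Criterion on one component]\label{thm:principal}
Let $c$ be full. Every component $C$ of $G(c)$ has a translate $C+(s,-s)$, $s\ge0$, contained in $G_0$. Hence $G_0$ meets every anti-diagonal, and
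\[
\dim\cF(c)=2k-1-\dim Z_0(c).
\]
In particular, $I(u)$ defines a facet if and only if every anti-diagonal carries an allowed pair and $\dim Z_0(v)=3$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dual}(d), $K\in V_0$. Every nonempty proper set $X$ of rows of $G_0$ has more than $|X|$ neighbors. Otherwise every perfect matching would match $X$ onto its neighbors, so no other row could be adjacent to them, contradicting connectivity. By Hall's theorem, $G_0$ has a perfect matching after row $K$ and column $0$ are deleted.

Each edge of $G(c)$ outside $G_0$ therefore belongs to a bijection $\pi:[0,K-1]\to[1,K]$ whose pairs all lie in $G(c)$. For each $i<K$,
\[
w(i+1)+w(\pi(i)-1)\ge w(i)+w(\pi(i)).
\]
The two sides have the same sum over $i$. So equality holds throughout, and $(i+1,\pi(i)-1)\in G(c)$.

Thus $C+(1,-1)\subseteq G(c)$ for every component $C\ne G_0$. This translate is connected, so it lies in one component. If that component is not $G_0$, translate again. Row indices are bounded, so we eventually reach $G_0$.

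Now each $z\in Z_0(c)$ defines $h\in\R^{2k-1}$ by $h(i+j)=z(i)+z(j)$ on $G_0$. The map $z\mapsto h$ is injective, since $G_0$ is connected and contains $(0,0)$. Its image contains $W(c)$, by restriction. Conversely, on a component $C$ with $C+(s,-s)\subseteq G_0$, put $\alpha(i)=z(i+s)$ for its rows and $\beta(j)=z(j-s)$ for its columns. Then $h(i+j)=\alpha(i)+\beta(j)$ on all of $G(c)$, and averaging gives $h\in W(c)$. Lemma~\ref{lem:dual}(b), (F1) and (F2) finish the proof.
\end{proof}

\subsection{Two slopes}

\begin{theorem}[Two-slope theorem]\label{thm:two}
If $c$ is full and $\Delta c$ takes exactly two values, then $\cF(c)$ is a facet of $\Ph(k)$.
\end{theorem}

\begin{proof}
After adding an affine function and scaling, $c(0)=0$ and $\Delta c$ takes the values $0$ and $1$. Put $G=G(c)$ and take $w$ from Lemma~\ref{lem:dual}. Then $w(0)=0$ and $0\le\Delta w\le1$. By part (d) of the lemma, $w(a_0),\dots,w(a_N)$ are integers. So $r=w(K)=c(2K)/2$ is a positive integer.

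Write $d(i)=\Delta w(i)$ for $i<K$, and set $d(K)=1$. Call $t<2K$ a \emph{rise} if $\Delta c(t)=1$, and call $i<K$ \emph{steep} if $d(i)=1$. Fix $h\in W(c)$, with $h(i+j)=z(i)+z(j)$ on $G$. We show that $\Delta h$ is constant on the rises.

\emph{Step 1: rises and steep indices.} Lemma~\ref{lem:dual}(a) and the bounds on the increments give two facts.
\begin{enumerate}[label=(\roman*)]
\item If $(i,j)\in G$, $i<K$ and $i+j$ is a rise, then $i$ is steep and $(i+1,j)\in G$.
\item If $i$ is steep and $(i+1,j)\in G$, then $(i,j)\in G$.
\end{enumerate}
In both cases $\Delta z(i)=\Delta h(i+j)$. Since $c$ is full and $G$ is symmetric, (i) applies at every rise. So it suffices to show that $\Delta z$ is constant on the steep indices. By (ii), this follows from the next claim.

\emph{Claim.} If $i<i'$ are consecutive steep indices, then the rows $i+1$ and $i'+1$ have edges of $G$ on a common anti-diagonal.

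\emph{Step 2: rounding.} Put $\alpha=\lfloor w\rfloor$ and $\beta=\lceil w\rceil$. Both increase from $0$ to $r$ with increments in $\{0,1\}$. Since $c$ is integer-valued,
\begin{equation}\label{eq:round}
\alpha(i)+\beta(j)\ge c(i+j)\quad\text{for all }i,j,\qquad\text{with equality on }G.
\end{equation}
Hence every permutation along which \eqref{eq:round} is an equality is optimal.

Let $E_p$ be the last index with $\alpha=p$, let $E'_q$ be the last index with $\beta=q$, and let $M(s)$ be the last index with $c=s$. Then $E_r=E'_r=K$, and \eqref{eq:round} gives
\begin{equation}\label{eq:ends}
E_p+E'_q\le M(p+q)\qquad(0\le p,q\le r).
\end{equation}
Call $(p,q)$ \emph{extremal} if equality holds in \eqref{eq:ends}. Call a bijection $\pi:[0,r-1]\to[1,r]$ \emph{extremal} if all pairs $(p,\pi(p))$ are extremal. We show that one exists.

Take $(i,j)\in G$ on the first rise $M(0)$. Then $w(i)=w(j)=0$, so $i,j<K$, and both are steep by (i). Thus $i=j$ is the last zero of $w$, and the next value of $w$ is $1$. This gives
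\begin{equation}\label{eq:first}
E_0=E'_0,\qquad d(E_0)=1,\qquad(E_0,E'_0)\in G.
\end{equation}
Next let $p<r$, $(E_p+1,j)\in G$ and $q=\beta(j)$. As in \cite[Lemma~5.5]{CK}, the equality $c(E_p+1+j)=p+q+1$ forces
\[
M(p+q)\le E_p+j\le E_p+E'_q\le M(p+q).
\]
So $j=E'_q$ and $(p,q)$ is extremal. An optimal permutation through $(E_0,E'_0)$ therefore maps the $r$ rows $E_p+1$ onto the columns $E'_1,\dots,E'_r$. This defines an extremal bijection.

\emph{Step 3: sliding by one block.} Let $\pi$ be any extremal bijection. By \eqref{eq:ends},
\[
E_{p+1}+E'_{\pi(p)-1}\le E_p+E'_{\pi(p)}\qquad(0\le p<r).
\]
The two sides have the same sum over $p$, because $E_0=E'_0$ and $E_r=E'_r$. So all these inequalities are equalities. Hence $(p+1,\pi(p)-1)$ is extremal, and the intervals $(E_p,E_{p+1}]$ and $(E'_{\pi(p)-1},E'_{\pi(p)}]$ have the same length.

For each $p$, map the first interval onto the second in reverse order, and fix $[0,E_0]$ pointwise. The pairs in the $p$th interval have index sum $M(p+\pi(p))+1$, so both sides of \eqref{eq:round} equal $p+\pi(p)+1$ on them. At the fixed points in $[0,E_0]$ both sides vanish. The resulting permutation is therefore optimal. In particular,
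\begin{equation}\label{eq:corners}
(E_p+1,\ E'_{\pi(p)})\in G,\qquad(E_{p+1},\ E'_{\pi(p)-1}+1)\in G.
\end{equation}

Compare these two edges with $(E_p,E'_{\pi(p)}+1)$ and $(E_{p+1}+1,E'_{\pi(p)-1})$, respectively. We obtain
\begin{equation}\label{eq:slopes}
d(E'_{\pi(p)})\ge d(E_p),\qquad d(E_{p+1})\ge d(E'_{\pi(p)-1}).
\end{equation}
If a comparison pair is out of range, the corresponding inequality holds because $d(K)=1$. By \eqref{eq:first}, the slacks in \eqref{eq:slopes}, summed over all $p$, total
\[
d(E_r)+d(E'_r)-d(E_0)-d(E'_0)=0.
\]
So both inequalities in \eqref{eq:slopes} are equalities for every $p$. The second equality gives
\begin{equation}\label{eq:beyond}
(E_{p+1}+1,\ E'_{\pi(p)-1})\in G\qquad(p+1<r).
\end{equation}

\emph{Step 4: passing the fractional steps.} Let $P=\{p:d(E_p)<1\}$ and $Q=\{q:d(E'_q)<1\}$. Both are subsets of $[1,r-1]$. The steep indices are exactly the $E_p$ with $p<r$ and $p\notin P$.

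By Step 3, $\pi'(p)=\pi(p-1)-1$ is a bijection $[1,r]\to[0,r-1]$ whose pairs are extremal. By equality in \eqref{eq:slopes}, both $\pi$ and $\pi'$ map $P$ onto $Q$. So replacing $\pi$ by $\pi'$ on $P$ gives another extremal bijection. In terms of $s(p)=p+\pi(p)$, this operation replaces $s(p)$ by $s(p-1)$ simultaneously for all $p\in P$, and it leaves the other values unchanged. After $r$ repetitions we have an extremal bijection with $s(p)=s(p-1)$ for all $p\in P$.

Let $E_p<E_{p'}$ be consecutive steep indices. For this bijection $s(p'-1)=s(p)$. Apply \eqref{eq:corners} at $p$ and \eqref{eq:beyond} at $p'-1$. The rows $E_p+1$ and $E_{p'}+1$ both have edges on the anti-diagonal $M(s(p))+1$. This proves the claim, so $\Delta h$ is constant on the rises.

\emph{Step 5: reflection.} The functional $\bar c(t)=c(2K-t)+t-c(2K)$ has increments $1-\Delta c(2K-1-t)$. Its graph $G(\bar c)$ is the image of $G$ under $(i,j)\mapsto(K-i,K-j)$. Applying Steps 1--4 to $\bar c$ and $t\mapsto h(2K-t)$ shows that $\Delta h$ is also constant where $\Delta c=0$. Hence $W(c)$ is spanned by $1$, $t$ and $c$, and $\dim\cF(c)=2k-4$ by Lemma~\ref{lem:dual}(b).
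\end{proof}

The number two cannot be increased. The potential $(0,0,1,3)$ has tight graph $\{|i-j|\le1\}$ and total support. Its functional $v$ is full and has three distinct increments, but $\dim W(v)=4$.

\section{Step potentials}\label{sec:steps}

\subsection{Facets and total support}

\begin{corollary}[Criterion for staircases]\label{cor:stair}
A staircase defines a facet if and only if every anti-diagonal carries an allowed pair, and in that case it is a ray. In particular, every staircase with total support is a facet ray.
\end{corollary}

\begin{proof}
Necessity is (F2). Suppose that the condition holds. Then a tight permutation exists and $v$ is full. Moving one index of a minimizing pair by one shows that $\Delta v\in\{0,1\}$.

For every $i<K$ there is a $j$ such that $(i,j)$ and $(i+1,j)$ are both tight. Indeed, take a tight pair $(i,j)$ if $\Delta u(i)=0$, and a tight pair $(i+1,j)$ if $\Delta u(i)=1$. For this $j$ we have $\Delta v(i+j)=\Delta u(i)$. So $\Delta v$ takes both values, and Theorem~\ref{thm:two} gives the facet.

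A vector $z\in Z(u)$ induces $h\in W(v)$ with $h(i+j)=z(i)+z(j)$ on all tight pairs. Since $\dim W(v)=3$, we have $\Delta h=a+b\,\Delta v$ for constants $a,b$. With $j$ as above, $\Delta z(i)=\Delta h(i+j)=a+b\,\Delta u(i)$. Thus $u$ is a ray.
\end{proof}

This proves one direction of the conjecture and solves \cite[Problem~6.4]{CK}. The other direction, \cite[Problem~6.3]{CK}, is false. We obtain a counterexample by interleaving a constant with the height-two potential of \cite[Example~3.7]{CK}. The sets below and the use of a spanning tree come from that example and \cite[Proposition~3.11]{CK}.

\begin{theorem}[Step facets without total support]\label{thm:counter}
For every $k\ge37$, some staircase without total support defines a facet of $\Ph(k)$.
\end{theorem}

\begin{proof}
Put $m=k-37$, translate the index set to $[-m,36]$, and let
\[
S=\{0,1,3,6,8,14,15,17,18\},\quad O=\{2,4,5,7,9,10,12,13\},\quad T=\{5,10,13,27\}.
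\]
Then $[0,18]=S\sqcup O\sqcup\{11,16\}$. Direct addition shows that $S+S=[0,36]\setminus T$, and that adjoining $16$ to $S$ does not enlarge this sumset. Define $f(i)=-i$ for $i<0$, $f(i)=1$ for odd $i>0$, and
\[
f(2a)=\begin{cases}0,&a\in S\cup\{16\},\\2,&a\in O\cup\{11\}.\end{cases}
\]
All increments of $f$ are $\pm1$, so $f$ is equivalent to a staircase. Since $f(i)\ge\max(0,-i)$ and $f(i)\equiv i\pmod2$, we find
\[
v(t)=\begin{cases}-t,&t<0,\\1,&t>0\text{ odd},\\2,&t=2\tau\text{ with }\tau\in T,\\0,&\text{otherwise}.\end{cases}
\]

\emph{Failure of total support.} A tight pair $(22,j)$ requires $f(j)=0$ and $11+j/2\in T$. This forces $j=32$. So every tight permutation maps $22$ to $32$, and the tight pair $(32,32)$ is not allowed.

\emph{Tight permutations.} On the positive odd indices take the involution that fixes $5$, exchanges
\[
1\leftrightarrow9,\qquad3\leftrightarrow17,\qquad7\leftrightarrow13,\qquad11\leftrightarrow15,
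\]
and sends $i$ to $54-i$ for $19\le i\le35$. Its index sums are exactly $10,20,26,54$, so its pairs are tight.

For the even indices, assign to each $q\in O$ two elements $s\in S$ with $q+s\in T$:
\[
\begin{array}{c|cccccccc}
q&2&4&5&7&9&10&12&13\\\hline
s&3,8&1,6&0,8&3,6&1,18&0,17&1,15&0,14
\end{array}
\]
These eight pairs form a spanning tree on $S$. Rooting it at any $s\in S$ matches $O$ onto $S\setminus\{s\}$, with all sums in $T$.

Let $s,s'\in S$. In halved indices, match the rows $S\setminus\{s\}$ with the columns $O$, and the rows $O$ with the columns $S\setminus\{s'\}$. Add the pairs $(s,s')$, $(11,16)$ and $(16,11)$. Together with the involution on the positive odd indices and the identity on the negative ones, this is a tight permutation through $(2s,2s')$.

\emph{Every anti-diagonal is met.} These permutations cover all even $t\ge0$. Take one that fixes $2s$, and exchange the images of $2s$ and a positive odd index. The result is tight, so $(2s,j)$ is allowed for every $s\in S$ and every odd $j>0$. The choices $s=0$ and $s=18$ cover all odd $t>0$. Finally, in the permutation with $s=s'=0$ we may permute $[-m,0]$ arbitrarily, which covers all $t<0$. Corollary~\ref{cor:stair} gives the facet.
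\end{proof}

For $k=37$, the constant blocks of this staircase have lengths
\[
(1,2,1,3,1,2,3,1,3,1,2,2,2,2,3,2,2,2,2).
\]
The example also refutes the rigid-corner conjecture \cite[Conjecture~6.6]{CK}, which would leave one of its anti-diagonals without allowed pairs.

\subsection{The number of step facets}
The lower bound below is a palindromic form of the balanced-block construction of prefix normal words by Burcsi, Fici, Lipt\'ak, Ruskey and Sawada \cite[Theorem~14]{BFLRS}.

\begin{theorem}[Step facets]\label{thm:stepcount}
The number of facets of $\Ph(k)$ defined by staircases is $2^{k/2+O(k^{3/4}\log k)}$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $k$ be large, $b=\lfloor\sqrt k\rfloor$, $n=\lfloor(K-6b)/(4b)\rfloor$ and $N=6b+4bn\le K$. Let $y$ be a concatenation of $n$ words, each with $b$ letters $+1$ and $b$ letters $-1$, and let $\bar y$ be its reversal. Define $f$ on $[0,N]$ by $f(0)=0$ and the increment word $1^{3b}\,y\,\bar y\,1^{3b}$. Then $f(i)+f(N-i)=6b$, and $2b\le f\le4b$ on $[3b,N-3b]$.

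We check that $f(i+j)\le f(i)+f(j)$ whenever $i+j\le N$. If $\min(i,j)\le3b$, this follows from $\Delta f\le1$. If $l=N-i-j\le3b$, it is equivalent to $f(l+i)\le f(l)+f(i)$, which is the first case. Otherwise $f(i+j)\le4b\le f(i)+f(j)$.

So $0$ is tight with every index. The permutation that fixes $0$ and $N$ and reverses the other indices is tight. By (F3) and Corollary~\ref{cor:stair}, the staircase $(f+\iota)/2$ is a ray with total support and connected tight graph. Pad it to $k$ points by (F5). By (F4), different words $y$ give different facets. Their number is $\binom{2b}{b}^n=2^{k/2-O(\sqrt k\log k)}$.

\emph{Upper bound.} We count all staircases $u$ that have a tight permutation $\sigma$. Replacing $\sigma$ by $\sigma^{-1}$ if necessary, we may assume that $\sigma(i)\le i$ for at least $k/2$ indices.

Let $L=\lfloor k^{1/4}\rfloor$. For $1\le\ell\le L$ put $D_\ell(i)=u(i+\ell)-u(i)\in[0,\ell]$ and $I_\ell=\{i\le K-\ell:\sigma(i)\ge\ell\}$. Tightness gives
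\begin{equation}\label{eq:window}
D_\ell(i)\ge D_\ell(\sigma(i)-\ell)\qquad(i\in I_\ell).
\end{equation}
The map $i\mapsto\sigma(i)-\ell$ is injective on $I_\ell$ and misses at most $\ell$ elements of $[0,K-\ell]$. So the slacks in \eqref{eq:window}, which are integers, total at most $\ell^2$.

Hence all but at most $2L+L^3\le3L^3$ indices $i$ lie in $I_L$ and give equality in \eqref{eq:window} for every $\ell\le L$. For such an $i$, the increments at $i,\dots,i+L-1$ equal those at $\sigma(i)-1,\dots,\sigma(i)-L$. If also $\sigma(i)\le i$, they are copies of earlier increments.

Some residue class modulo $L$ contains at least $(k/2-3L^3)/L$ indices with both properties, and their windows $[i,i+L)$ are disjoint. We can recover $u$ from left to right from the residue, these indices, their images under $\sigma$, and the increments outside their windows. The number of such descriptions is at most
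\[
L\,(k+1)^{k/L+1}\,2^{k/2+3L^3}=2^{k/2+O(k^{3/4}\log k)}.\qedhere
\]
\end{proof}

\section{Lifting, facet counts and height}\label{sec:growth}

Let $F_k$ be the number of non-coordinate facets of $\Ph(k)$, and let $R_k$ be the number of rays on $k$ points up to equivalence. By (F2), $F_k\le R_k$.

\subsection{Lifting}
Not every ray defines a facet. However, every ray is a segment of a facet ray.

\begin{proposition}[Lifting]\label{prop:lift}
Let $\rho$ be a ray on $n$ points. Some ray on $[0,2n]$ with total support has a restriction to $[n+1,2n]$ equivalent to $\rho$. Moreover $F_k\ge R_n$ for every $k\ge2n+1$.
\end{proposition}

\begin{proof}
Define $u$ on $[0,2n]$ by
\[
u(0)=-J,\qquad u(n-a)=N-\rho(a),\qquad u(n+1+a)=\rho(a)-N\qquad(0\le a<n).
\]
Choose $N$ large, and then $J$ much larger. Then $0$ is tight with every index. All pairs with sum $2n+1$ cost $0$, so the permutation that fixes $0$ and reverses $[1,2n]$ is tight. On the anti-diagonals $t\ge2n+2$, the tight pairs are those of $\rho$, shifted by $(n+1,n+1)$.

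Since $\rho$ is a ray, each $z\in Z(u)$ restricts on $[n+1,2n]$ to an affine function plus $\lambda(z)\rho$. Here $\lambda$ is linear, vanishes on affine functions, and has $\lambda(u)=1$. By (F6), some ray $z$ has $\cE(z)\supseteq\cE(u)$ and $\lambda(z)>0$. By (F3), it has total support and a connected tight graph.

The index $0$ is tight with every index for $z$, so (F5) pads $z$ to $k$ points. The last $n$ values of the result determine $\rho$ up to equivalence. Now apply (F4).
\end{proof}

\subsection{The number of facets}

\begin{theorem}[Exponential growth]\label{thm:count}
As $k\to\infty$,
\[
(27/4)^{k-o(k)}\le R_k\le k\,(27/2)^k\qquad\text{and}\qquad(27/4)^{k/2-o(k)}\le F_k\le k\,(27/2)^k.
\]
\end{theorem}

By (F2) and Proposition~\ref{prop:lift}, it suffices to prove the bounds on $R_k$. For the upper bound we count facets of a lattice polytope by its volume, as in B\'ar\'any's bound for $0/1$-polytopes (see \cite{Ziegler}).

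\begin{proof}[Proof of the upper bound]
Let $\mathcal C\subset\R^k\times\R^{2k-1}$ be the convex hull of the points $(e_i+e_j,e_{i+j})$, with coordinates $(\mu,\nu)$. It lies in the hyperplane $\sum_t\nu_t=1$. A linear functional $(z,-h)$ vanishes on $\mathcal C$ if and only if $z(i)+z(j)=h(i+j)$ for all $i,j$. This forces $z$ to be affine, so these functionals form a plane and $\dim\mathcal C=3k-4$.

For a ray $u$, the functional $(u,-v)$ is nonnegative on $\mathcal C$. The functionals vanishing on the face it exposes form a space isomorphic to $Z(u)$, of dimension three. So this face is a facet of $\mathcal C$, and it determines $u$ up to equivalence.

The equations $\sum\nu_t=1$, $\sum i\mu_i=\sum t\nu_t$ and $\sum\mu_i=2$ determine $\nu_0,\mu_1,\mu_0$ from the other coordinates. Deleting these three coordinates identifies $\mathcal C$ with a full-dimensional lattice polytope in $\R^{3k-4}$. It lies in $\{\mu,\nu\ge0,\ \sum\mu_i\le2,\ \sum\nu_t\le1\}$, so its volume is at most $2^{k-2}/((k-2)!\,(2k-2)!)$.

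Triangulate $\mathcal C$ using its vertices. Each simplex has volume at least $1/(3k-4)!$, and each facet of $\mathcal C$ contains a facet of some simplex. Therefore
\[
R_k\le(3k-3)\,2^{k-2}\binom{3k-4}{k-2}\le k\,2^k\binom{3k}{k}\le k\,(27/2)^k.\qedhere
\]
\end{proof}

For the lower bound we encode words in rays. Two short parabolas tie each increment of a long segment to one of finitely many reference increments. A fixed auxiliary segment forces the reference increments to form an arithmetic progression.

\begin{proof}[Proof of the lower bound]
\emph{Admissible words.} Fix $b\ge1$. Call a word over the alphabet $[-2b,2b]$ \emph{admissible} if each letter is at least the previous letter minus $2$.

Each way of writing $2b=n_1+\dots+n_b$ with integers $n_i\ge0$ gives an admissible word of length $b$, with letters $n_1+\dots+n_p-2p$ for $0\le p<b$. These words are distinct, begin with $0$, and end with a letter at most $2$. So they can be concatenated freely and followed by zeros. There are thus at least $\binom{3b-1}{b-1}^{\lfloor n/b\rfloor}$ admissible words of length $n$.

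\emph{Parabolas.} Let $\omega_0$ and $\omega_1$ be sequences whose increments are the even letters and the odd letters, respectively, in increasing order. Let $\omega$ be either of them, and let $y$ have an admissible increment word. For fixed $t$, the function $q\mapsto y(q)+\omega(t-q)$ is convex, because $\omega$ has second differences $2$ and $y$ has second differences at least $-2$. Consequently:
\begin{itemize}
\item[($*$)] If $\Delta y(p)=\Delta\omega(a)$, then $(p,a+1)$ and $(p+1,a)$ both minimize $y(p')+\omega(a')$ subject to $p'+a'=p+a+1$.
\end{itemize}

\emph{The potential.} Fix an admissible word $\xi$ that contains, as three consecutive letters, every nondecreasing triple of letters with sum zero. To obtain one, list the triples and join them by letters descending in steps of one. Choose $\ell\ge4$ larger than the number of points in $\omega_0$, in $\omega_1$, and in a sequence with increment word $\xi$.

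For large $k$ put $N=k-\ell$. Fix intervals $A_0,X,A_1$ with these numbers of points for $\omega_0,\xi,\omega_1$, and sets $Y,B$, as in the table.
\[
\begin{array}{lll}
\toprule
\text{zone}&\text{level}&\text{profile}\\\midrule
A_0\subseteq[0,\ell)&0&\omega_0\\
X\subseteq[2\ell,3\ell)&1&\text{increment word }\xi\\
Y=\{6\ell,6\ell+3\}&1&0\\
B=[14\ell,N-\ell]&3&\text{any admissible increment word }\eta\\
A_1\subseteq[N,N+\ell)&0&\omega_1\\
\text{all other indices}&4&0\\\bottomrule
\end{array}
\]
Let $u$ be the profile plus $\Lambda$ times the level, with $\Lambda$ large. The pairs of total level less than $4$ give the twelve sumsets
\[
\begin{gathered}
A_0+A_0,\quad A_0+X,\quad X+X,\quad A_0+Y,\quad X+Y,\quad Y+Y,\\
A_0+B,\quad A_0+A_1,\quad X+A_1,\quad Y+A_1,\quad B+A_1,\quad A_1+A_1.
\end{gathered}
\]
By the choice of positions, each lies strictly to the left of the next. So on each sumset the tight pairs of $u$ are the minimizing pairs between the two zones concerned.

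\emph{The relations.} Let $z\in Z(u)$. For a letter $j$, let $\theta_j$ be the increment of $z$ at the unique step inside $A_0$ or $A_1$ where $u$ has increment $j$. By ($*$),
\[
\Delta z(p)=\theta_{\Delta u(p)}\qquad\text{for every step }(p,p+1)\text{ inside }X\text{ or }B.
\]
If $p,p+3\in X$ and $u(p)=u(p+3)$, then $(p,6\ell+3)$ and $(p+3,6\ell)$ are both tight. By the choice of $\xi$, it follows that
\[
\theta_i+\theta_j+\theta_l=z(6\ell+3)-z(6\ell)\qquad\text{whenever }i+j+l=0.
\]
Comparing the triples $(j,-j,0)$ and $(j+1,-j,-1)$ gives $\theta_{j+1}-\theta_j=\theta_0-\theta_{-1}$. Thus $\theta_j=\theta_0+\lambda(z)j$, where $\lambda(z)=\theta_0-\theta_{-1}$.

Since $\lambda$ vanishes on affine functions and $\lambda(u)=1$, (F6) gives a ray $z\in Z(u)$ with $\lambda(z)>0$. On $B$ we have $\eta=(\Delta z-\theta_0)/\lambda(z)$, so the equivalence class of $z$ determines $\eta$. The length of $\eta$ is $k-16\ell$, and $\ell$ depends only on $b$. Hence
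\[
\liminf_{k\to\infty}R_k^{1/k}\ge\binom{3b-1}{b-1}^{1/b}.
\]
The right-hand side tends to $27/4$ as $b\to\infty$.
\end{proof}

\subsection{Exponential height}
The previous lower bound was $\lfloor(k-2)/3\rfloor^2$ \cite[Theorem~4.13]{CK}. Qu and Lee \cite{QL} study the corresponding coefficient problem for Minkowski sums of another class of simplices.

\begin{theorem}[Exponential height]\label{thm:height}
Every ray on $k$ points has height at most $2^{k-3}$. For $k\ge6$, some facet ray of $\Ph(k)$ has height $2^{\lfloor(k-1)/5\rfloor}$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Normalize the ray $u$ as in the definition of height, and choose $q$ with $\Delta u(q)=0$. The space $Z(u)$ is the kernel of $k-3$ independent rows of the form $(e_a-e_{a'})+(e_b-e_{b'})$. Add the rows $e_0$ and $e_{q+1}-e_q$. The resulting $(k-1)\times k$ matrix has kernel $\R u$. Since $u$ is a primitive integer vector, the vector of signed maximal minors is a nonzero integer multiple of $u$.

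Appending the row $e_{i+1}-e_i$ therefore gives a determinant of absolute value at least $\Delta u(i)$. By multilinearity, it is a sum of $2^{k-3}$ determinants in which each row has at most one entry $+1$, at most one entry $-1$, and zeros elsewhere. Each of these is $0$ or $\pm1$, so $\Delta u(i)\le2^{k-3}$. This determinant estimate is a case of Schinzel's inequality \cite{Schinzel}.

\emph{Lower bound.} Define a nondecreasing function $u$ on $\Z$ by
\[
(u(0),\dots,u(4))=(4,5,6,6,8),\qquad u(i+5)=2u(i).
\]
If $j-i>5$, replacing $(i,j)$ by $(i+5,j-5)$ reduces $|j-i|$ and changes the cost by $u(i)-u(j-5)\le0$. So each minimum of $u(i)+u(j)$ over $i+j=t$ is attained with $|j-i|\le5$. From
\[
(u(-2),\dots,u(7))=(3,4,4,5,6,6,8,8,10,12)
\]
we read off the following minimizing pairs.
\[
\begin{array}{ccl@{\qquad\quad}ccl}
\toprule
t&\text{cost}&\text{pairs}&t&\text{cost}&\text{pairs}\\\midrule
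0&8&(0,0)&5&12&(2,3),\ (0,5)\\
1&9&(0,1),\ (-2,3)&6&12&(3,3)\\
2&10&(1,1),\ (0,2),\ (-1,3)&7&14&(3,4),\ (2,5)\\
3&10&(0,3)&8&14&(3,5)\\
4&11&(1,3)&9&16&(4,5),\ (3,6)\\\bottomrule
\end{array}
\]
Restrict $u$ to $[0,5m]$, where $m=\lfloor(k-1)/5\rfloor$. Every translate of a listed pair by $(5j,5j)$ that lies in this range is tight.

Let $z\in Z(u)$ and $\delta_i=\Delta z(i)$. The ties at $t=2,5,7,9$ give
\[
\delta_1=\delta_0,\quad\delta_2=\delta_{-1},\quad\delta_3+\delta_4=\delta_0+\delta_1,\quad\delta_4=\delta_2,\quad\delta_5=\delta_3,
\]
and their translates by multiples of $5$, whenever the indices are in range. So $z$ is determined by $z(0)$, $\delta_0$ and $\delta_2$, and $u$ is a ray. Its increments in period $j$ are $2^j(1,1,0,2,0)$ for $0\le j<m$, so its height is $2^m$.

Let $\sigma$ exchange $5j\leftrightarrow5j+2$ and $5j+3\leftrightarrow5j+4$ for $0\le j<m$, and fix the other indices. It is tight. The digraph of (F3) contains the paths
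\[
5j+5\to5j+3\to5j\to5j+1\to5j+2\to5j+4\to\sigma(5j+5)\qquad(0\le j<m).
\]
The last vertex is $5j+7$ for $j<m-1$, and $5m$ for $j=m-1$. So every index can be reached from $5m$ and can reach it. By (F3), $u$ has total support and a connected tight graph. Finally, $(0,2)$ is tight and $\Delta u(2)=0$. By (F5) and (F4), padding gives a facet ray on $k$ points of the same height.
\end{proof}

\section{Open problems}\label{sec:open}

Corollary~\ref{cor:stair} decides all step potentials, and Theorem~\ref{thm:stepcount} gives the exact exponential rate of their facets. The following questions remain.
\begin{enumerate}[leftmargin=*]
\item \emph{The number of facets.} Does $F_k^{1/k}$ converge, and to what? By Theorem~\ref{thm:count}, its limit points lie between $3\sqrt3/2=2.598\ldots$ and $13.5$.
\item \emph{Height.} Find the exponential rate of the largest height of a facet ray. Theorem~\ref{thm:height} places it between $2^{1/5}$ and $2$.
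\item \emph{The smallest counterexample.} Find the least $k$ for which a staircase without total support defines a facet. It is at least $27$ by the computations of \cite{CK}, and at most $37$ by Theorem~\ref{thm:counter}.
\end{enumerate}

\end{document}
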